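# Convergent two-sided approximation schemes for exact renormalization group equations in the local potential approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wilson-Polchinski and Litim equations are studied in the local potential approximation for every dimension $2<d<4$. The double-well fixed point is shown to be unique and to obey a Lee-Yang theorem, so that its field expansion is a series of Stieltjes. Positivity of the Hankel determinants up to order $n$ then gives nested upper and lower bounds on the fixed point parameter, with no adjustable parameter and no selection among roots. Both bounds are proved to converge, with errors $\exp[-(C_*+o(1))n^{2/3}]$. Here $C_*=3[(d+2)R/4]^{1/3}$, and $R$ is the radius of convergence of the expansion in the squared field. The potential and every critical exponent are enclosed at least as fast.

## 1 Introduction

Exact renormalization group equations (ERGEs) [1] give access to critical phenomena beyond perturbation theory. In the local potential approximation (LPA), a fixed point solves a nonlinear ordinary differential equation (ODE) on a half-line. One parameter at the origin must be tuned so that no singularity occurs at finite field. Truncated expansions in powers of the field [2] make this problem algebraic, but they need not converge [3].

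Bervillier, Boisseau and Giacomini [4] treated the Wilson-Polchinski equation, where the usual truncations fail, by two more elaborate schemes. One uses an auxiliary differential equation and the other hypergeometric functions. For $d=3$ both reproduce about 14 digits of the shooting value. Amore and Fernández [5] obtained about 20 digits from roots of Hankel determinants. They observed that two sequences of roots bracket the answer, and they noted that they could not prove their method correct. A conformal mapping later gave 49 digits [6], the best accuracy we know of. It relies on an assumed domain of analyticity. The singularities were found numerically to lie at imaginary field [7]. The complex field plane and the global solutions of the $O(N)$ models were studied in [8].

The accuracy of these schemes is inferred from the stabilization of digits. To our knowledge, none has been proved to converge for this equation. The existing rigorous results concern the ODE for real fields. Felder [9] proved the existence of nontrivial fixed points, and Lima [10] proved uniqueness for $3\le d<4$.

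The aim of this paper is to give a field expansion scheme with guaranteed error bars at every order, and to find its exact rate of convergence. The closest precursor is [5]. For linear eigenvalue problems, Hankel bounds go back to [11] and bounds from moment positivity to [12]. The main new ingredient is a Lee-Yang theorem for the nonlinear fixed point equation. That property is known for discrete hierarchical models [13], whose recursion takes integer powers of a partition function. The continuous equation needs a different argument.

Section 2 recalls the boundary value problem. Section 3 defines the scheme and states the results. Sections 4 and 5 study the fixed point for real and complex fields respectively. Section 6 establishes the rate of convergence, and section 7 concludes.

## 2 The boundary value problem in the LPA

Throughout, $2<d<4$ and
$$\gamma=\frac{d+2}{2},\qquad \kappa=\frac{d-2}{2},$$
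so that $\gamma-\kappa=2$, $\gamma+\kappa=d$ and $0<\kappa<1$. The letters $c,C$ denote positive constants which may change from line to line.

### 2.1 Wilson-Polchinski's flow equation

#### 2.1.1 Fixed point equation

The flow is $\dot U=U''-U'^2-\kappa\phi U'+dU$. Put
$$W=\tfrac12\phi^2-U-\tfrac1d,\qquad M=W',\qquad u=M'.$$
A fixed point satisfies
$$W''+W'^2-\gamma\phi W'+dW=0, \tag{1}$$
$$M''+(2M-\gamma\phi)M'+\kappa M=0. \tag{2}$$
Conversely, a solution of (2) gives one of (1) through $dW=\gamma\phi M-M^2-M'$. With $\rho=\exp(2W-\gamma\phi^2/2)$, eq. (2) implies
$$(\rho u)'=-\kappa\rho M,\qquad [\rho(u-1)]'=-\gamma\rho(M-\phi),\qquad (\rho u')'=2\rho u(1-u). \tag{3}$$

Even potentials correspond to the odd solutions $M_a$ with $M_a(0)=0$ and $M_a'(0)=a$. The parameter used in [4] is $r=U''(0)=1-a$. The Gaussian fixed point has $a=1$.

We call a value $a>1$ *critical* if $M_a$ exists on $[0,\infty)$, $u\to0$ at infinity, and $M_a-\phi$ has exactly one positive zero. This says that $U$ is a regular double well with $U''(\infty)=1$, that is, a Wilson-Fisher fixed point.

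#### 2.1.2 Eigenvalue equation

A perturbation $e^{\lambda t}g(\phi)$ of the fixed point obeys $g''+(2M-\gamma\phi)g'+dg=\lambda g$. For $\psi=\rho^{1/2}g$ this reads
$$H[W]\psi=(d-\lambda)\psi,\qquad H[W]=-\partial_\phi^2+\frac{\gamma^2\phi^2}{4}-\frac\gamma2-dW. \tag{4}$$
The usual power-law condition on $g$ selects $\psi\in L^2(\mathbb R)$. We write $E_0[W]\le E_1[W]\le\cdots$ for the min-max values of $H[W]$. At the fixed point, $E_0=0$, $E_2=d-1/\nu$ and $E_4=d+\omega_1$. Odd indices give the odd exponents.

### 2.2 Litim's flow equation

The Litim equation is the Legendre transform of the preceding one and has the same spectrum [14]. Its field is $\varphi=M(\phi)$, and its potential satisfies $1+V''=1/u$. Thus $V''(0)=1/a-1$, and our bounds on $a$ and on the exponents apply to both equations.

## 3 Expansion in powers of the field

### 3.1 Inequalities as auxiliary conditions

Write $M_a=\phi\,m_a(x)$ with $x=\phi^2$. Eq. (2) becomes
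$$4xm''+6m'+(4m-2\gamma)xm'+2m(m-1)=0. \tag{5}$$
The coefficients of $m_a=\sum_k\mu_k(a)(-x)^k$ are polynomials in $a$, given by
$$\mu_0=a,\qquad (k+1)(2k+3)\mu_{k+1}=(k+1)\sum_{j=0}^k\mu_j\mu_{k-j}-(\gamma k+1)\mu_k. \tag{6}$$
In particular $\mu_1=a(a-1)/3$.

The earlier schemes close (6) by a polynomial equation, one root of which is followed as the order grows. We use inequalities instead. Let
$$\Delta_{2k}=\det(\mu_{i+j})_{i,j=0}^k,\qquad \Delta_{2k+1}=\det(\mu_{i+j+1})_{i,j=0}^k.$$
With $\bar a=1+5/\kappa$, define
$$S_n=\{a\in(1,\bar a):\ \Delta_0(a)>0,\dots,\Delta_n(a)>0\},\qquad a_n^-=\inf S_n,\qquad a_n^+=\sup S_n. \tag{7}$$
Up to sign, the odd determinants are one of the two families used in [5].

To enclose the potential, let $\mathcal F_n$ be the set of functions
$$f(x)=\int_{[0,\infty)}\frac{d\tau(t)}{1+tx}, \tag{8}$$
where $\tau$ is a positive measure whose moments of order $0,\dots,n$ are $\mu_0(a),\dots,\mu_n(a)$ for some $a\in S_n$. For $x\ge0$, let $m_n^-(x)$ and $m_n^+(x)$ be the infimum and supremum of $f(x)$ over $\mathcal F_n$. At fixed $a$ these extremes are two consecutive Padé approximants [15]. Set
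$$W_n^\pm(\phi)=-\frac{a_n^\mp}{d}+\frac12\int_0^{\phi^2}m_n^\pm(x)\,dx.$$

### 3.2 Results

**Theorem 1.** *There is exactly one critical value $a^*$. The function $m^*=m_{a^*}$ has the representation*
$$m^*(x)=\frac{2}{R+x}+\int_R^\infty\frac{\sigma(s)\,ds}{s+x}, \tag{9}$$
*where $R>0$ and $\sigma$ is continuous and positive on $(R,\infty)$. Apart from the trivial $\lambda=d$, exactly one even eigenvalue is positive, and none is zero.*

Thus $m^*$ is holomorphic in the plane cut along $(-\infty,-R]$, and $R^{k+1}\mu_k(a^*)$ decreases to $2$. This explains the convergence of the coefficient ratios observed in [4].

**Theorem 2.** *For every $n$,*
$$a_n^-\le a_{n+1}^-<a^*<a_{n+1}^+\le a_n^+.$$
*For large $n$, both bounds are roots of $\Delta_{n-1}\Delta_n$. For either sign,*
$$\lim_{n\to\infty}\frac{\ln|a_n^\pm-a^*|}{n^{2/3}}=-C_*,\qquad C_*=3\left(\frac{\gamma R}{2}\right)^{1/3}. \tag{10}$$

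**Theorem 3.** *For all $n$ and $j$,*
$$W_n^-\le W^*\le W_n^+,\qquad E_j[W_n^+]\le E_j[W^*]\le E_j[W_n^-].$$
*For fixed $j$, the two quantities*
$$\sup_\phi e^{-\gamma\phi^2/2}(W_n^+-W_n^-),\qquad E_j[W_n^-]-E_j[W_n^+]$$
*are at most $\exp[-(C_*+o(1))n^{2/3}]$.*

The scheme does not require the value of $R$. For $d=3$, the estimate $R\simeq5.72167$ of [4] gives $C_*\simeq5.78$. In that dimension (6) gives $\Delta_3=\mu_1^2(16r^2-184r-21)/8400$, so order three already proves $r^*<(23-5\sqrt{22})/4$.

## 4 The fixed point for real fields

### 4.1 Shape of the solution

**Lemma 1.** *Let $a>1$.*

(i) *The value $a$ is critical if and only if $u>0>u'$ on $(0,\infty)$.*

(ii) *If $m_a$ has the form (8) with $\tau$ finite and positive, then $a$ is critical.*

(iii) *A critical value satisfies $a<\bar a$.*

*Proof.* Let $a$ be critical, and let $\phi_2$ be the positive zero of $M-\phi$. Then $\rho$ has Gaussian decay, and $u'=O(\phi)$ by (2). By (3), $\rho(u-1)$ decreases on $(0,\phi_2)$ and then increases to $0$. Hence $u=1$ at exactly one point $\phi_1$, and $\phi_1<\phi_2$.

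At a first zero of $u$ we would have $u'=-\kappa M<0$. The last identity in (3) would then keep $u'$ negative, contradicting $u\to0$. So $u>0$. It follows that $\rho u'$ decreases from $0$ on $(0,\phi_1)$ and then increases to $0$. Hence $u'<0$.

Now assume either $u>0>u'$ or the hypothesis of (ii). In both cases $u$ has a finite limit $u_\infty\ge0$, and $M/\phi$ decreases strictly to $u_\infty$. (In case (ii), strictness follows from $\mu_1>0$.) By (2), $u'/\phi\to2u_\infty(1-u_\infty)$. So $u_\infty\in\{0,1\}$, and $\rho$ has Gaussian decay.

If $u_\infty=1$, then $M>\phi$, and integrating the second identity in (3) from infinity gives $u>1$. Then $\rho u'$ decreases strictly from $0$ and cannot tend to $0$, a contradiction. Thus $u_\infty=0$ and $a$ is critical. This proves (i) and (ii).

For (iii), the concave function $f=M-\phi$ satisfies
$$f''=(\kappa\phi-2f)f'-\gamma f.$$
On $(0,\phi_1)$ we have $0<\phi f'\le f$, so $f''\le-2f$. Sturm comparison gives $\phi_1\le\pi/(2\sqrt2)$. On $(\phi_1,\phi_2)$ we have $-1<f'<0$, so $f''\le-\kappa f$ and $f'^2+\kappa f^2$ is nondecreasing. Hence $\kappa f(\phi_1)^2<1$. Integrating the equation over $(0,\phi_1)$ gives
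$$a-1=f(\phi_1)^2-\kappa\phi_1f(\phi_1)+d\int_0^{\phi_1}f\le f(\phi_1)^2+\gamma\phi_1f(\phi_1)<\frac5\kappa.\qquad\square$$

### 4.2 The linearized equation

Fix a critical value. The function $h=\partial M_a/\partial a$ solves
$$\mathcal Lh:=h''+(2M-\gamma\phi)h'+(2u+\kappa)h=0,\qquad h(0)=0,\quad h'(0)=1.$$

**Lemma 2.** *The function $h$ has exactly one positive zero, and $h\le-\exp[(\gamma/2-o(1))\phi^2]$ as $\phi\to\infty$.*

*Proof.* Eq. (2) and its derivative give
$$\mathcal LM=2uM,\quad \mathcal Lu=\gamma u,\quad \mathcal L(\phi u)=2u'+2uM,\quad \mathcal L(Mu)=2uu'+2uM.$$
With $F_\alpha=M(u-1)+\alpha(M-\phi u)$, it follows that
$$\mathcal L(1-u)=\kappa(1-u),\quad \mathcal L(M-\phi)=2(u-1)(M-\phi),\quad \mathcal LF_\alpha=2(u-\alpha)u'.$$
For any $F$, the Wronskian $K[F]=\rho(hF'-h'F)$ satisfies
$$K[F]'=\rho h\,\mathcal LF,\qquad (h/F)'=-K[F]/(\rho F^2).$$

*There is no zero in $(0,\phi_1]$.* Up to a first such zero, $K[F_0]$ decreases strictly from $0$. But at that zero $K[F_0]=-\rho h'F_0\ge0$.

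*There is a zero beyond $\phi_1$.* Otherwise $K[1-u]$ is positive at $\phi_1$ and increases afterwards. Then $(h/(1-u))'\le-c/\rho$, which forces $h$ to become negative.

*There is no second zero.* Let $z$ be the first zero, and take $\alpha=u(z)\in(0,1)$. The functions $h$ and $u-\alpha$ change sign together, so $K[F_\alpha]$ decreases strictly from $0$ up to a putative second zero $z'$. Since $h'(z')>0$, this gives $F_\alpha(z')>0$. For $\phi\ge\phi_2$ we have $\phi u<M\le\phi$, and therefore
$$-M\le F_\alpha\le-(1-\alpha)M(1-u)<0. \tag{11}$$
Hence $\phi_1<z<z'<\phi_2$. On $(z,z')$ both $h$ and $\mathcal L(M-\phi)$ are negative, so $K[M-\phi]$ increases. Yet it is positive at $z$ and negative at $z'$, a contradiction.

Finally, $K[F_\alpha]\le-c$ beyond $z$. So $(h/F_\alpha)'\ge c/(\rho M^2)$ for large $\phi$. The growth estimate follows from (11) and $W=o(\phi^2)$. $\square$

The next lemma converts this growth into an error estimate. Denote the chosen critical solution by $M^*$, with derivative $u^*$. Fix $0<\varepsilon<1/4$ and put $\beta=\gamma/2-2\varepsilon$. By Lemmas 1 and 2 we can choose $X>4$ with
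$$M^*(X)<\varepsilon X,\qquad h(X)<0,\qquad h'(X)/h(X)>2.$$
Let $\eta>0$ and $Y\ge X$. Call $b\in C[0,Y]$ *admissible* if $|b-M^*|\le\eta$ on $[0,X]$ and $|b|\le\varepsilon\phi$ on $[X,Y]$. Put
$$\mathcal L_b=\partial_\phi^2+(2b-\gamma\phi)\partial_\phi+2u^*+\kappa.$$
For smooth $b$, the function $\mathcal L_b(b-M^*)$ equals the left side of (2) evaluated at $b$.

**Lemma 3.** *For small $\eta$ the following statements hold, with constants independent of $Y$ and of the admissible function $b$.*

(i) *The solution of $\mathcal L_bh_1=0$ with $h_1(0)=0$, $h_1'(0)=1$ satisfies $h_1'\le-ce^\phi$ and $h_1''<0$ on $[X,Y]$.*

(ii) *Let $D\in C^2[0,Y]$ with $D(0)=0$, and put $I=\int_0^Ye^{-\beta\phi^2}|\mathcal L_bD|\,d\phi$. Then*
$$|D'(0)|\le Ce^{-\beta Y^2}|D'(Y)|+CI,\qquad |D(\phi)|\le Ce^{(\gamma/2+2\varepsilon)\phi^2}\big(|D'(0)|+I\big). \tag{12}$$

*Proof.* The logarithmic derivative $\zeta$ of a homogeneous solution obeys
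$$\zeta'=-\zeta^2+(\gamma\phi-2b)\zeta-(2u^*+\kappa).$$
On $[X,Y]$ we have $\gamma\phi-2b>4$ and $0<2u^*+\kappa<3$. So $\zeta'>0$ where $\zeta=1$, and $\zeta'<0$ where $\zeta=0$.

For small $\eta$ we have $h_1(X)\le h(X)/2$ and $h_1'(X)/h_1(X)>2$. Hence $h_1'/h_1>1$ on $[X,Y]$. Together with the equation, this gives (i).

Let $h_2$ be a nonzero homogeneous solution with $h_2'(Y)=0$. Going backwards from $Y$ to $X$, its logarithmic derivative stays in $[0,1]$. Normalize it by $h_2(X)=1$. Then $|h_2|\le Ce^\phi$ on $[0,Y]$.

Put $\rho_b=\exp\int_0^\phi(2b(s)-\gamma s)\,ds$. The Wronskian $\rho_b(h_2h_1'-h_2'h_1)$ is constant and equals $h_2(0)$. Evaluating it at $X$ gives $|h_2(0)|\ge c$. Green's formula reads
$$h_2(0)D'(0)=\rho_b(Y)h_2(Y)D'(Y)-\int_0^Y\rho_bh_2\,\mathcal L_bD\,d\phi.$$
Since $\rho_b|h_2|\le Ce^{-\beta\phi^2}$, the first inequality in (12) follows. The second is Gronwall's inequality for $N=|D|+|D'|$, which satisfies $N'\le[(\gamma+2\varepsilon)\phi+C]N+|\mathcal L_bD|$. $\square$

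### 4.3 Uniqueness and number of relevant directions

We follow the shooting strategy of Coffman and Kwong [16]. For $a>1$ we have $u'(0)=0$ and $u''(0)=-2a(a-1)<0$. Let $(0,T(a))$ be the maximal interval on which $u>0>u'$. The solution cannot blow up there, since $0<u\le a$. By Lemma 1, $a$ is critical exactly when $T(a)=\infty$.

The remaining values form two disjoint sets:

- $\mathcal N$, where $u(T)=0$ and $u'(T)=-\kappa M(T)<0$;
- $\mathcal P$, where $u(T)>0$ and $u'(T)=0$.

In the second case $u''(T)=2u(1-u)\ne0$, because otherwise $u\equiv1$. The zeros defining $T$ are therefore simple, and both sets are open.

Let $a\ne a^*$ be close to a critical value $a^*$. Then $T(a)>X$. Since $M_a/\phi$ decreases up to $T(a)$, the function $b=M_a$ is admissible, and
$$M_a-M^*=(a-a^*)h_1.$$
The difference $u_a-u^*$ is bounded up to $T(a)$, so Lemma 3(i) gives $T(a)<\infty$. If $a>a^*$, then $u_a'(T)<u^{*\prime}(T)<0$, so $a\in\mathcal N$. If $a<a^*$, then $u_a(T)>u^*(T)>0$, so $a\in\mathcal P$.

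Suppose that $a_1<a_2$ are both critical. The component of $\mathcal N$ starting at $a_1$ ends at some $a_3\le a_2$. This point lies in neither open set, so it is critical. But then the values just below $a_3$ belong to $\mathcal P$, a contradiction. Hence there is at most one critical value.

The map $g\mapsto g'$ identifies the nonconstant even eigenfunctions with the Dirichlet eigenfunctions of $\mathcal L$ in $L^2((0,\infty),\rho\,d\phi)$, with the same eigenvalues. By Lemma 2 and the Sturm oscillation theorem, exactly one of these eigenvalues is positive. None is zero, because $h$ is not square integrable with weight $\rho$.

## 5 The fixed point for complex fields

We construct the fixed point by shooting from infinity, keeping control of the solution in the whole half-plane $\Pi=\{\operatorname{Re}\phi\ge0\}$.

### 5.1 High field behaviour

Put $p=1/\gamma$.

**Lemma 4.** *There are constants $L,C$ with the following property. For $\ell\ge1$ and $0<A\le\ell^p$, eq. (5) has a solution $m^A=Ax^{-p}v$ which is holomorphic near $\{|x|\ge L\ell,\ |\arg x|\le\pi\}$, is real for $x>0$, and satisfies*
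$$|v-1|\le C(\ell/|x|)^{p/2}\le\tfrac12.$$
*The function $v$ does not depend on $\ell$, and it is continuous in $A$ down to $A=0$.*

*Proof.* With $v_1=xv'$, eq. (5) reads $v_1'=\gamma v_1/2-\Phi$, where
$$\Phi=Ax^{-p}\left[vv_1+(\tfrac12-p)v^2\right]+x^{-1}\left[(\tfrac12-2p)v_1-p(\tfrac12-p)v\right].$$
Consider the system
$$v(x)=1-\int_x^\infty v_1(\xi)\frac{d\xi}{\xi},\qquad v_1(x)=\int_x^\infty e^{-\gamma(\xi-x)/2}\,\Phi(\xi)\,d\xi,$$
with paths $\xi=x+te^{i\pi/3}$, $t\ge0$. We work on the union of the half-planes $\operatorname{Re}x>L\ell/3$ and $\operatorname{Re}(xe^{-2\pi i/3})>L\ell/3$. The paths stay in this domain, and $|\xi|\ge c(|x|+t)$ along them.

Use the norm $\sup|v|+\sup(|x|/\ell)^{p/2}|v_1|$ on holomorphic pairs. On the unit ball about $(1,0)$, both $\Phi$ and its Lipschitz constant are $O((\ell/|x|)^p)$. The two integrals therefore have norm and Lipschitz constant $O(L^{-p/2})$. For large $L$ we obtain a contraction, which depends continuously on $A\ge0$. The first integral gives the stated bound.

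The domain covers $|x|\ge L\ell$, $0\le\arg x\le\pi$. In the first half-plane the paths may be rotated to the real direction, and uniqueness there shows that $v$ is real for $x>0$. Reflection covers negative arguments. Uniqueness also gives independence of $\ell$. $\square$

The corresponding solution of (2) is $M^A=A\phi^{\kappa/\gamma}v$. Since $\kappa/\gamma<1/3$,
$$\operatorname{Re}M^A\ge\tfrac14A|\phi|^{\kappa/\gamma}\qquad(\phi\in\Pi,\ |\phi|^2\ge L\ell). \tag{13}$$

### 5.2 Shooting in a half-plane

Let $\mathcal A$ be the set of $A>0$ for which $M^A$ continues holomorphically to a neighbourhood of $\Pi$ and $M^A(0)>0$. This set is open, by Lemma 4 and continuous dependence on a compact half-disc.

*Small values belong to $\mathcal A$.* As $A\to0$, the function $M^A/A$ converges on compact sets to an entire solution of $f''-\gamma\phi f'+\kappa f=0$ with $f\sim\phi^{\kappa/\gamma}$. This limit satisfies
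$$e^{-\gamma\phi^2/2}(\phi f'-f)=-2\int_\phi^\infty sf(s)e^{-\gamma s^2/2}\,ds.$$
At a largest zero of $f$ in $[0,\infty)$, the left side would be nonnegative and the right side negative. Hence $f(0)>0$.

*Positivity for $A\in\mathcal A$.* The function $Z=e^W$ satisfies
$$Z''-\gamma\phi Z'+dWZ=0. \tag{14}$$
Put $\chi(y)=Z(iy)$ and $\theta(y)=\operatorname{Im}W(iy)$, so that $\theta'=\operatorname{Re}M(iy)$. Then
$$(e^{\gamma y^2/2}\chi')'=d\,e^{\gamma y^2/2}(\ln|\chi|+i\theta)\chi. \tag{15}$$
Multiply by $\bar\chi$ and take the imaginary part, as in the Green transform of linear theory [17]. This gives
$$J:=e^{\gamma y^2/2}\operatorname{Im}(\bar\chi\chi')=e^{\gamma y^2/2}|\chi|^2\theta',\qquad J'=d\,e^{\gamma y^2/2}|\chi|^2\theta. \tag{16}$$
Since $\theta(0)=0$ and $\theta'(0)>0$, eq. (16) keeps $\theta'$ positive for all $y\ge0$. By conjugation, (13) and the minimum principle, $\operatorname{Re}M^A>0$ on $\Pi$.

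A function that is holomorphic with nonnegative real part in the open half-plane, and is real and $o(\phi)$ on the positive axis, has the Herglotz representation [15]
$$\frac{M(\phi)}{\phi}=\int_{[0,\infty)}\frac{d\Sigma(s)}{s+\phi^2},\qquad \Sigma\ge0. \tag{17}$$
This applies to $M^A$ for every $A\in\mathcal A$.

*The set $\mathcal A$ is bounded.* Suppose that $A\to\infty$ within $\mathcal A$, and take $\ell=A^\gamma$. By (17) and Lemma 4, the functions $m^A(\ell\xi)$ form a normal family off the negative axis. Any limit $\tilde m$ is convex on $(0,\infty)$ and behaves as $\xi^{-p}$ at infinity. By (5) it solves
$$(\gamma-2\tilde m)\,\xi\tilde m'=\tilde m(\tilde m-1).$$
Integration gives $\xi=(1-\tilde m)^\kappa\tilde m^{-\gamma}$ for large $\xi$. The right side is an analytic diffeomorphism from $(0,1)$ onto $(0,\infty)$, so the relation holds for all $\xi>0$.

It follows that $1-\tilde m\sim\xi^{1/\kappa}=o(\xi)$ as $\xi\to0$. This is impossible for a convex, strictly decreasing function. Here the assumption $d<4$ is essential.

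### 5.3 The limiting solution

Let $(0,A^*)$ be the first component of $\mathcal A$, and let $A\uparrow A^*$. Take a half-disc $Q=\Pi\cap\{|\phi|\le Y\}$ so large that Lemma 4 applies near its arc for all $A\le A^*$.

On $[0,Y]$ we have $0\le\theta_A\le\theta_A(Y)\le C$. By (15), the quantity $N=e+|\chi_A|+|\chi_A'|$ then obeys $|N'|\le CN\ln N$. Integrating from $y=Y$ bounds $\chi_A$ in $C^2[-Y,Y]$.

Along a subsequence, $Z_A$ and $Z_A'$ therefore converge uniformly on $\partial Q$, and hence on $Q$. By Hurwitz's theorem the limit $Z$ has no interior zero. So $M=Z'/Z$ continues $M^{A^*}$ to the open half-plane and satisfies (17).

By the maximum principle, $\operatorname{Im}W^A$ is uniformly bounded on $Q$. At a boundary point where $Z\ne0$, both $W^A$ and $M^A$ thus remain bounded. The local existence theorem for (1) then gives holomorphic continuation, and convergence, in a fixed disc about that point.

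The origin is such a point. Indeed, the first identity in (3), integrated from infinity, shows that the positive function $M^A$ increases on $[0,Y]$. This bounds $W^A(0)$.

We have $M(0)\ge0$. If $M(0)>0$, then $J(y)\ge J(0)>0$ in the limit, so $\chi$ never vanishes. This would give $A^*\in\mathcal A$, which is impossible. Hence $M(0)=0$, and $M=M_a$ for some $a$.

Since $m_a(0)$ is finite, (17) takes the form (8), with $t=1/s$ and $d\tau=d\Sigma/s$. The function $m_a$ is not constant, so $a>0$ and $\mu_1>0$. Therefore $a>1$, and $a$ is critical by Lemma 1(ii). This proves existence.

### 5.4 The singularity and the cut

Starting from $y=0$, parity gives $\theta=0$ as long as $\chi\ne0$. By (13) this cannot hold for all $y$. Let $y_0$ be the first zero of $\chi$.

Since $\chi(0)=e^{-a^*/d}<1$ and $\chi'(0)=0$, eq. (15) gives $\chi'(y_0)<0$. The function $Z'$ is continuous on $Q$. So, as $\phi\to iy_0$ in $Q$,
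$$M\sim\frac1{\phi-iy_0},\qquad W=\ln(\phi-iy_0)+\text{const}+o(1). \tag{18}$$
Thus the nondecreasing function $\theta$ jumps from $0$ to $\pi$ at $y_0$.

The integrated form of (16) passes to the limit by dominated convergence. It gives $J>0$ for $y>y_0$, and $J\ge c(y-y_0)^3$ just above $y_0$. Hence $\chi$ has no further zero and $\theta'>0$ beyond $y_0$. Moreover $\theta'\ge c(y-y_0)$ just above $y_0$.

Stieltjes inversion now yields (9), with
$$R=y_0^2,\qquad \sigma(s)=\frac{\theta'(\sqrt s)}{\pi\sqrt s}.$$
The residue $2$ comes from (18). Together with section 4.3, this proves Theorem 1.

The measure $\tau^*$ representing $m^*$ in (8) is supported on $[0,1/R]$. Its continuous part has density $\sigma(1/t)/t$. By (13) and the estimate near $y_0$, this density is at least $c(1/R-t)$. Therefore
$$\tau^*([t_1,t_2])\ge c\,(t_2-t_1)^2\qquad(0\le t_1<t_2\le1/R). \tag{19}$$

## 6 Moment positivity method

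### 6.1 Fixed point

#### 6.1.1 Convergence

Define a linear functional on polynomials by $\Lambda_a(t^k)=\mu_k(a)$. The inequalities in (7) say that $\Lambda_a(P)>0$ for every nonzero $P$ of degree at most $n$ which is a square, or $t$ times a square, of a real polynomial. We use two classical facts [15]:

- Under these inequalities, $\mu_0,\dots,\mu_n$ are the moments of a positive measure on $[0,\infty)$.
- The whole sequence is such a moment sequence if all the matrices $(\mu_{i+j})$ and $(\mu_{i+j+1})$ are positive semidefinite.

The sets $S_n$ are open and nested. They contain $a^*$, by (19) and Lemma 1(iii). This proves the inequalities of Theorem 2.

Let $a$ be a limit point of a sequence $a_n\in S_n$. From (6),
$$\Delta_3=\mu_1^2\left[\frac{(3-\gamma)(\gamma-13)}{2100}+O(a-1)\right]$$
is negative just above $1$. Hence $a>1$. All Hankel matrices at $a$ are positive semidefinite, so the $\mu_k(a)$ are the moments of a positive measure on $[0,\infty)$. Its support is compact because the Taylor series converges near $0$.

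Thus $m_a$ has the form (8), and $a=a^*$ by Lemma 1(ii) and uniqueness. Therefore $a_n^\pm\to a^*$.

At a boundary point of $S_n$ inside $(1,\bar a)$, the two largest Hankel matrices are semidefinite and not both definite. So $\Delta_{n-1}\Delta_n$ vanishes there.

#### 6.1.2 Conformal variable

For $R'>0$, the map
$$x=\frac{4R'w}{(1-w)^2}$$
sends the unit disc onto the plane cut along $(-\infty,-R']$. It is the map of [6] with angle parameter $2$. On the positive axis, $w=\exp[-2\operatorname{arsinh}(\sqrt{R'}/\phi)]$.

Write $T_k^{R'}(t)=T_k(2R't-1)$ for the shifted Chebyshev polynomials. Their generating function gives
$$\frac1{1+tx}=\frac{1-w}{1+w}\Big[1+2\sum_{k\ge1}T_k^{R'}(t)(-w)^k\Big].$$
Applying $\Lambda_a$ term by term,
$$m_a=\frac{1-w}{1+w}\Big[a+2\sum_{k\ge1}\Lambda_a(T_k^{R'})(-w)^k\Big]. \tag{20}$$

#### 6.1.3 Upper bound on the error

Fix $q\in(0,1)$ and put $R'=qR$. Take any $a\in S_n$ and any corresponding $f\in\mathcal F_n$, with measure $\tau$. All the estimates below are uniform in these choices for large $n$.

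*The part of $\tau$ beyond $1/R'$ is exponentially small.* We use
$$2T_n^R=\left(\sqrt{Rt}+\sqrt{Rt-1}\right)^{2n}+\left(\sqrt{Rt}+\sqrt{Rt-1}\right)^{-2n}.$$
For $t\ge1/R'$ and $k\le n$ this gives $1\le T_k^{R'}\le T_n^{R'}\le2q^nT_n^R$.

By Theorem 1, section 6.1.1 and continuous dependence, $m_a$ is holomorphic and uniformly bounded on the disc $|w|\le q^{1/2}$ of the map with parameter $R$. Cauchy's estimate in (20) gives $|\Lambda_a(T_n^R)|\le Cq^{-n/2}$. Since $T_n^R\ge-1$ on $[0,\infty)$,
$$0\le e_k:=\int_{t>1/R'}T_k^{R'}\,d\tau\le2q^n\left[\Lambda_a(T_n^R)+a\right]\le Cq^{n/2}\qquad(0\le k\le n).$$

*An approximate solution.* Now use the map with parameter $R'$. Let $f_1$ be the part of (8) coming from $t\le1/R'$, and put
$$G=f_1+\frac{1-w}{1+w}\Big[e_0+2\sum_{k=1}^ne_k(-w)^k\Big].$$
Then $G-m_a=O(w^{n+1})$. The Taylor coefficients of $(1+w)G/(1-w)$ are uniformly bounded, so $|G|\le C(1-|w|)^{-2}$. Each coefficient tends to its value for $m^*$. Hence $G\to m^*$ locally uniformly in the disc.

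On the positive axis, the functions $G-f$, $G-f_1$ and $x(G-f_1)'$ are all $O(n^2q^{n/2})$. Moreover $f_1$ is positive and nonincreasing, with $|xf_1'|\le f_1$. It follows that $b=\phi\,G(\phi^2)$ is admissible for Lemma 3, and that $D=b-M^*$ has bounded derivative.

Let $\mathcal R$ be the left side of (5) evaluated at $G$. It is holomorphic in the disc, vanishes to order $n$ at $0$, and is bounded by $C(1-|w|)^{-K}$ for some fixed $K$. The Schwarz lemma gives
$$|\mathcal R|\le Cn^K|w|^n\qquad(|w|\le1-1/n).$$
We also have $D'(0)=a-a^*$ and $\mathcal L_bD=\phi\mathcal R$.

*The estimate.* Take $Y^2=2C_*n^{2/3}$. Then $\beta Y^2>C_*n^{2/3}$, and $w\le1-1/n$ on $[0,Y]$ for large $n$. The integral $I$ of Lemma 3 is controlled by
$$\min_{\phi>0}\left[\beta\phi^2+2n\operatorname{arsinh}\frac{\sqrt{R'}}{\phi}\right]=\left[3(\beta R')^{1/3}+o(1)\right]n^{2/3}.$$
By (12),
$$|a-a^*|+I\le\exp\left\{-\left[3(\beta R')^{1/3}+o(1)\right]n^{2/3}\right\}. \tag{21}$$
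Letting $\varepsilon\to0$ and $q\to1$ shows that the upper limit in (10) is at most $-C_*$.

#### 6.1.4 Lower bound on the error

Fix $\delta>0$ and suppose that
$$|a-a^*|\le\exp[-(C_*+\delta)n^{2/3}]. \tag{22}$$
We show that $a\in S_n$ when $n$ is large.

Use the map with parameter $R$. Put $X_n=(2n\sqrt R/\gamma)^{1/3}$ and $w_n=w(X_n^2)$. Then
$$\tfrac12\gamma X_n^2=\tfrac13C_*n^{2/3},\qquad w_n^{-n}=\exp\left[\left(\tfrac23C_*+o(1)\right)n^{2/3}\right].$$
The region $\{\phi:|w(\phi^2)|\le w_n\}$ is star-shaped, because the Koebe function is starlike. It lies in $|\phi|\le X_n$, and $|\phi^2+R|\ge cX_n^{-2}$ on it. By Lemma 4 and (18), $\sup|W^*|=o(X_n^2)$ on this region, and $|M^*|$ is bounded there by a power of $n$.

Follow $\Xi=Z_a-Z^*$ along rays from the origin. As long as $|\Xi|\le|Z^*|/2$, we have $W_a=W^*+\ln(1+\Xi/Z^*)$, and (14) gives
$$|\Xi''|\le\gamma|\phi|\,|\Xi'|+\Gamma_n^2|\Xi|,\qquad \Gamma_n^2=d\,(\sup|W^*|+3)=o(X_n^2).$$
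Initially $|\Xi(0)|\le|a-a^*|$ and $\Xi'(0)=0$. Gronwall's inequality yields
$$|\Xi'|+\Gamma_n|\Xi|\le\Gamma_n|a-a^*|\exp\left(\tfrac12\gamma X_n^2+\Gamma_nX_n\right).$$
Since $|Z^*|\ge e^{-o(X_n^2)}$, assumption (22) keeps $|\Xi|<|Z^*|/2$ throughout the region.

Thus $m_a$ is holomorphic for $|w|\le w_n$. On the boundary circle,
$$|m_a-m^*|\le|a-a^*|\exp\left[\left(\tfrac13C_*+o(1)\right)n^{2/3}\right].$$
Cauchy's estimate in (20) now gives, for large $n$,
$$|(\Lambda_a-\Lambda_{a^*})(T_k^R)|\le e^{-\delta n^{2/3}/2}\qquad(k\le n).$$

Let $P$ have degree at most $n$ and be nonnegative on $[0,1/R]$, with maximum $1$ there. Its Chebyshev coefficients have modulus at most $2$. By Markov's inequality, $P\ge1/2$ on an interval of length $cn^{-2}$. Hence (19) gives
$$\Lambda_a(P)\ge cn^{-4}-2(n+1)e^{-\delta n^{2/3}/2}>0.$$
So $S_n$ contains the whole interval (22). Since $\delta$ is arbitrary, this completes the proof of Theorem 2.

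### 6.2 Potential and eigenvalues

We have $m^*\in\mathcal F_n$ and $W^*(0)=-a^*/d$, so $W_n^-\le W^*\le W_n^+$. The min-max principle applied to (4) gives the eigenvalue inequalities.

Keep $Y^2=2C_*n^{2/3}$. For $\phi\le Y$, combine (21) with the second inequality in (12) and the bound on $G-f$. Uniformly for $f\in\mathcal F_n$,
$$e^{-\beta\phi^2}|\phi f(\phi^2)-M^*(\phi)|\le\exp\left\{-\left[3(\beta R')^{1/3}-8\varepsilon C_*+o(1)\right]n^{2/3}\right\}.$$
Integration in $\phi$ costs at most a factor $Y$. For $\phi>Y$ we use $W_n^+-W_n^-\le C(1+\phi^2)$. Hence
$$\sup_\phi e^{-\beta\phi^2}(W_n^+-W_n^-)\le\exp\left\{-\left[3(\beta R')^{1/3}-8\varepsilon C_*+o(1)\right]n^{2/3}\right\}. \tag{23}$$
Letting $\varepsilon\to0$ and $q\to1$ proves the estimate for the potential.

The function $m_n^+$ is nonincreasing and converges pointwise to $m^*$, which vanishes at infinity. So for every $\varepsilon'>0$ we have $W_n^+\le\varepsilon'\phi^2+C$ for all large $n$. In particular, $H[W_n^+]$ then has discrete spectrum.

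Let $\psi_0,\dots,\psi_j$ be its first normalized eigenfunctions. Their eigenvalues are at most $E_j[W^*]$. Agmon's inequality [18], obtained by testing the eigenvalue equation with $e^{\beta\phi^2}\psi_i$, reads
$$\int\left[\left(\frac{\gamma^2}{4}-\beta^2\right)\phi^2-\frac\gamma2-dW_n^+-E_i[W_n^+]\right]e^{\beta\phi^2}\psi_i^2\,d\phi\le0.$$
For small $\varepsilon'$ the bracket is at least $c\phi^2-C$. Therefore $\int e^{\beta\phi^2}\psi_i^2\,d\phi\le C$, uniformly in $n$.

Use the span of $\psi_0,\dots,\psi_j$ as a trial space for $H[W_n^-]$. This gives
$$E_j[W_n^-]-E_j[W_n^+]\le C\sup_\phi e^{-\beta\phi^2}(W_n^+-W_n^-).$$
Theorem 3 now follows from (23).

## 7 Summary and conclusions

For every $2<d<4$, the Wilson-Polchinski equation in the LPA has a unique double-well fixed point, with one nontrivial relevant even direction. Its field expansion is a series of Stieltjes. This proves the location of the singularities found numerically in [7]. It also establishes the analyticity assumed by the mapping method of [6] for angle parameters up to $2$.

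The estimates of [4–6] carry empirical error bars. The inequalities (7) give guaranteed bounds at every order, for both the Wilson-Polchinski and the Litim equations. The exponent $2/3$ and the constant $C_*$ in their rate of convergence are exact. The critical exponents are enclosed by the spectra of two linear operators built from the same Taylor coefficients.

We have not evaluated the bounds at high order and claim no new digits. The angle parameter $5/2$ preferred in [6] requires continuation through the cut and is not covered by Theorem 1. The extension to $O(N)$ models and to higher orders of the derivative expansion is left open.
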